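\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\JJ}{\mathcal{J}}

\title{Recognizing Localized Automorphisms of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutative endomorphism of a graph $C^*$-algebra is known to be invertible exactly when its permutation graph is synchronizing in both labels. This paper extends the criterion from permutation matrices to arbitrary unitary matrices, that is, to all localized endomorphisms, with no assumption on the inverse. The inverse is approximated exponentially fast by finite matrices, but it need not be localized. In contrast with the permutative case, the criterion cannot be replaced by a finite test: for every finite graph without sinks or sources in which each cycle has an exit, invertibility of localized endomorphisms is equivalent to the halting problem. At level 2 of the Cuntz algebras, there is a sharp threshold. A unitary with spectrum in an arc shorter than $\pi/2$ always induces an automorphism, while for arcs of length $\pi/2$ the question is undecidable.
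\end{abstract}

\section{Introduction}
The purpose of this paper is to characterize the invertible localized endomorphisms of a graph $C^*$-algebra, and to show that no algorithm can distinguish them from the proper ones.

Cuntz \cite{cuntz} studied the endomorphisms of $\OO_n$ through their correspondence $u\mapsto\lambda_u$ with unitaries. When $u$ is a finite matrix in the core, $\lambda_u$ is called \emph{localized} \cite{cp}. Conti and Szyma\'nski \cite[Thm.~3.2]{cs} found a finite test for $\lambda_u$ to be invertible \emph{with localized inverse}, and Conti, Hong, and Szyma\'nski \cite[Thm.~5.1]{chs} extended it to graph algebras. For permutation matrices, the restriction on the inverse is harmless. In the form given by Avery, Johansen, and Szyma\'nski \cite[Thm.~3.13]{ajs}, a permutative endomorphism is an automorphism if and only if its permutation graph is synchronizing in both labels, and the inverse is then permutative. Johansen, S{\o}rensen, and Szyma\'nski \cite{jss} later adapted these graphs to the action of polynomial endomorphisms on the diagonal. None of these criteria covers a localized automorphism whose inverse is not localized.

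Here, the restriction on the inverse is removed. Each localized unitary $u$ is assigned a sequence of \emph{defects} $\delta_m(u)\in[0,1]$, measuring the failure of synchronization after $m$ steps. Theorem \ref{thm_criterion} shows that there are only two possibilities: either the defects decay exponentially and $\lambda_u$ is an automorphism, or they all equal $1$ and $\lambda_u$ is proper. The earlier criteria describe the special case where the defects reach $0$. Theorem \ref{thm_undecidable}, the main result, shows that it is undecidable which of the two possibilities occurs. This holds for each individual graph in the class considered in \cite{ajs}, and in particular for $\OO_2$.

Two of the methods come from other fields. The defect is closely related to the notion of a forgetful quantum memory channel, and the passage from one small value to exponential decay follows an idea of Kretschmann and Werner \cite{kw}. The undecidability proof uses a hierarchy of word relations in which each level simulates the next. This is the self-simulation method of G\'acs \cite{gacs} and of Durand, Romashchenko, and Shen \cite{drs}. It has been applied to length-preserving word relations in \cite[Sec.~2]{openai} in order to construct a finitely presented nil algebra. A short version suited to the present problem is proved here in full. The two parts are linked through the ground states of a spin chain. For two-dimensional lattices, the corresponding ground state problem is undecidable by a reduction from Wang tilings, see Shiraishi \cite{shiraishi}.

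Section \ref{sec_background} fixes the notation. In Section \ref{sec_defect}, the general criterion is proved, and the theorem of \cite{ajs} is recovered from it. Section \ref{sec_spectrum} treats unitaries with spectrum in a short arc and makes the link to spin chains. The hierarchy of word relations is built in Section \ref{sec_rules}, and undecidability is deduced in Section \ref{sec_undecidable}. In Section \ref{sec_example}, the defects are computed exactly for a family of endomorphisms of $\OO_2$. This gives localized automorphisms without localized inverses.

In the undecidability theorem, the size of the matrix $u$ is unbounded. Whether invertibility is decidable when both the graph and the level are fixed is not settled here; see Remark \ref{rem_fixed}.

\section{Background and notation}\label{sec_background}

\subsection{Graph algebras and localized endomorphisms.}
As in \cite{ajs}, $E$ is a finite, non-empty directed graph without sinks or sources in which every cycle has an exit. The set of paths of length $m$ is $E^m$, and $C^*(E)$ is generated by the vertex projections $P_o$, $o\in E^0$, and the partial isometries $S_e$, $e\in E^1$. The non-zero elements $S_\mu S_\nu^*$ with $\mu,\nu\in E^m$ are matrix units for a finite-dimensional algebra $\FF^m$. These algebras increase with $m$, and the closure $\FF$ of their union is the fixed point algebra of the gauge action.

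Let $\UU^k$ be the group of unitaries in $\FF^k$ that commute with the vertex projections. Each $u\in\UU^k$ defines a \emph{localized endomorphism at level $k$} by $\lambda_u(S_e)=uS_e$. It is injective \cite[Prop.~2.1]{chs}, and hence isometric. Since $\UU^1\subseteq\UU^2$, it will be assumed that $k\ge2$. Put
\[
\varphi(x)=\sum_{e\in E^1}S_exS_e^*,\qquad u_m=u\varphi(u)\cdots\varphi^{m-1}(u)\in\FF^{m+k-1}.
\]
The map $\varphi$ is a unital $*$-homomorphism on the commutant of the vertex projections. The unitary $\varphi^m(u)$ commutes with $\FF^m$, and for $\alpha\in E^m$ and $x\in\FF^m$,
\begin{equation}\label{eq_action}
\varphi^m(u)S_\alpha=S_\alpha u,\qquad \lambda_u(S_\alpha)=u_mS_\alpha,\qquad \lambda_u(x)=u_mxu_m^*;
\end{equation}
see \cite[Sec.~2.2]{chs}. For $\OO_n$, the algebra $\FF^m$ is $M_n^{\otimes m}$, and $\varphi$ shifts the tensor factors one step to the right.

The following lemma is standard.

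\begin{lem}\label{lem_onto}
For $u\in\UU^k$, the following are equivalent:
\begin{enumerate}
\item $\lambda_u$ is an automorphism.
\item $\lambda_u(\FF)=\FF$.
\item The range of $\lambda_u$ contains $\FF^{k-1}$.
\item The range of $\lambda_u$ contains $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) implies (2) because $\lambda_u$ commutes with the gauge action, and (2) clearly implies (3). The identity $u=\sum_{e,e'}\lambda_u(S_e)(S_e^*uS_{e'})\lambda_u(S_{e'})^*$ shows that (3) implies (4). Finally, (4) implies (1) since $S_e=u^*\lambda_u(S_e)$.
\end{proof}

\subsection{Permutation graphs.}
Let $\tau$ be a permutation of $E^k$ that preserves sources and ranges, and let $u=\sum_\mu S_{\tau(\mu)}S_\mu^*$. The \emph{permutation graph} $E_\tau$ has vertex set $E^{k-1}$, and it has an edge from $\beta$ to $\alpha$ labeled $[e,e']$ whenever $\tau(e\alpha)=\beta e'$. By \cite[Lem.~3.2 and Prop.~3.8]{ajs}, paths of length $m$ from $\beta$ to $\alpha$ labeled $[\gamma,\eta]$ correspond bijectively to the relations
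\begin{equation}\label{eq_paths}
u_mS_{\gamma\alpha}=S_{\beta\eta}.
\end{equation}
In particular, each $\gamma\alpha\in E^{m+k-1}$ determines exactly one such path, and so does each $\beta\eta\in E^{m+k-1}$. The graph is \emph{synchronizing in both labels} if there is an $l$ such that the first label of a path of length $l$ determines its source, and the second label determines its range.

\section{The synchronization defect}\label{sec_defect}

\subsection{Definition and basic properties.}
In the following, $u_m$ acts diagonally on matrices over $C^*(E)$.

\begin{definition}
For $u\in\UU^k$ and $m\geq1$, the $m$th \emph{defect} of $u$ is
\[
\delta_m(u)=\sup\left\{\dist\big(u_m^*xu_m,\,M_r(\FF^m)\big)\;\middle|\; r\ge1,\ x\in M_r(\FF^{k-1}),\ \|x\|\le1\right\}.
\]
\end{definition}

By \eqref{eq_action}, the distance in this definition equals $\dist(x,M_r(\lambda_u(\FF^m)))$. Hence $1\ge\delta_1(u)\ge\delta_2(u)\ge\cdots$. The defects do not change when $u$ is multiplied by a scalar. Let $a_1,\dots,a_D$ be the matrix units of $\FF^{k-1}$, and put
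\[
\epsilon_m(u)=\sum_{j=1}^D\dist(u_m^*a_ju_m,\FF^m).
\]
Every $x\in M_r(\FF^{k-1})$ has the form $\sum_jx_j\otimes a_j$ with $\|x_j\|\le\|x\|$, so
\begin{equation}\label{eq_epsilon}
\delta_m(u)\le\epsilon_m(u)\le D\,\delta_m(u).
\end{equation}

\begin{lem}\label{lem_submult}
Let $u\in\UU^k$ and $m,l\ge1$. Every $z\in M_r(\FF^{m+k-1})$ lies within distance $\delta_l(u)\|z\|$ of $M_r(\lambda_u(\FF^{m+l}))$. Furthermore, $\delta_{m+l}(u)\le\delta_m(u)\delta_l(u)$.
\end{lem}

\begin{proof}
Let $R$ be the row with entries $1_r\otimes\lambda_u(S_\alpha)$, $\alpha\in E^m$, so that $RR^*=1$. By \eqref{eq_action},
\[
R^*zR=(S_\alpha^*u_m^*zu_mS_\beta)_{\alpha,\beta\in E^m},
\]
which is a matrix over $\FF^{k-1}$ of norm at most $\|z\|$. It therefore lies within $\delta_l(u)\|z\|$ of a matrix $y$ over $\lambda_u(\FF^l)$. Then $RyR^*$ belongs to $M_r(\lambda_u(\FF^{m+l}))$, and $\|z-RyR^*\|\le\delta_l(u)\|z\|$.

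A contraction $x\in M_r(\FF^{k-1})$ is the sum of an element of $M_r(\lambda_u(\FF^m))$ and an element $z$ with $\|z\|\le\delta_m(u)$. Since $\lambda_u(\FF^m)\subseteq\FF^{m+k-1}$, the first statement applies to $z$, and the second statement follows.
\end{proof}

\subsection{Automorphism criterion.}

\begin{thm}\label{thm_criterion}
For $u\in\UU^k$, the following are equivalent:
\begin{enumerate}
\item $\lambda_u$ is an automorphism of $C^*(E)$.
\item $\delta_m(u)<1$ for some $m$.
\item $\delta_m(u)$ tends to $0$ exponentially fast.
\item $\epsilon_m(u)<1$ for some $m$.
\end{enumerate}
In that case, $\lambda_u^{-1}(S_e)=wS_e$ for a unitary $w\in\FF$ satisfying
\begin{equation}\label{eq_inverse}
\|w-u_{m+1}^*u^*u_{m+1}\|\le2\delta_m(u)\qquad\text{for all }m.
\end{equation}
The inverse is localized if and only if $\delta_m(u)=0$ for some $m$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (4): By Lemma \ref{lem_onto}, $\bigcup_m\lambda_u(\FF^m)$ is dense in $\FF$, so $\epsilon_m(u)\to0$.

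(4) $\Rightarrow$ (2) $\Rightarrow$ (3): Use \eqref{eq_epsilon} and Lemma \ref{lem_submult}.

(3) $\Rightarrow$ (1): The range of $\lambda_u$ is closed, so it contains $\FF^{k-1}$, and Lemma \ref{lem_onto} applies.

Assume that these conditions hold, and let $w=\lambda_u^{-1}(u^*)$. Then $\lambda_u(wS_e)=S_e$. Lemma \ref{lem_submult}, applied to $u^*\in\FF^k$, gives $y\in\FF^{m+1}$ with $\|u^*-\lambda_u(y)\|\le\delta_m(u)$. Both $w$ and $u_{m+1}^*u^*u_{m+1}$ then lie within $\delta_m(u)$ of $y$. This proves \eqref{eq_inverse} and shows that $w\in\FF^{m+1}$ if $\delta_m(u)=0$. Conversely, if $w\in\FF^h$, then $\lambda_u^{-1}(\FF^{k-1})\subseteq\FF^{h+k-2}$, so $\delta_{h+k-2}(u)=0$.
\end{proof}

\noindent Each $\epsilon_m$ is continuous, so the unitaries inducing automorphisms form an open subset of $\UU^k$.

\subsection{The permutative case.}
Together with Theorem \ref{thm_criterion}, the next proposition gives back the synchronization criterion of \cite{ajs}. The permutative inverse is supplied by \eqref{eq_inverse}.

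\begin{prop}
Let $u$ be the unitary of a permutation $\tau$ as above. Then $\delta_m(u)<\frac12$ implies $\delta_m(u)=0$. Furthermore, some defect vanishes if and only if $E_\tau$ is synchronizing in both labels.
\end{prop}

\begin{proof}
An element of $\FF^{m+k-1}$ lies in $\FF^m$ precisely when its $(\gamma\alpha,\gamma'\alpha')$-entry, for $\gamma,\gamma'\in E^m$,
\begin{itemize}
\item[(a)] vanishes when $\alpha\ne\alpha'$, and
\item[(b)] is independent of $\alpha$ when $\alpha=\alpha'$.
\end{itemize}
By \eqref{eq_paths}, this entry of $u_m^*S_\beta S_{\beta'}^*u_m$ equals $1$ if there are paths from $\beta$ to $\alpha$ and from $\beta'$ to $\alpha'$ with first labels $\gamma$ and $\gamma'$ and with a common second label. Otherwise, it is $0$. A zero-one matrix violating (a) or (b) has distance at least $\frac12$ from $\FF^m$, which proves the first statement.

If $\delta_m(u)=0$, then (a) says that the second label determines the range, and (b) with $\beta=\beta'$ says that the first label determines the source. Conversely, assume that this holds for paths of length $l$, and let $m=2l$. Two paths of length $m$ with a common second label meet at a vertex $\zeta$ after $l$ steps and coincide from then on. This gives (a). Their common second half can be replaced by the path with the same first label and any other admissible range, because that path also starts at $\zeta$. This gives (b).
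\end{proof}

\section{Unitaries with spectrum in a short arc}\label{sec_spectrum}

\subsection{A sufficient condition.}
Represent $M_r(\FF^{m+k-1})$ on $\C^r\otimes\ell^2(E^{m+k-1})$. A \emph{symmetry} is a self-adjoint unitary. The first of the next two lemmas is an elementary estimate of the kind known in physics as a quantum speed limit. The second turns such estimates into bounds on the defect.

\begin{lem}\label{lem_speed}
Let $x$ be a symmetry, $g$ a unitary, and $\xi$ a unit vector with $g^*xg\xi=\pm\xi$. Then $\pm\langle x\xi,\xi\rangle\ge2|\langle g\xi,\xi\rangle|^2-1$.
\end{lem}

\begin{proof}
The range of the projection $p=(1\pm x)/2$ contains the unit vector $g\xi$. Hence $\langle p\xi,\xi\rangle\ge|\langle g\xi,\xi\rangle|^2$.
\end{proof}

\begin{lem}\label{lem_separate}
Let $u\in\UU^k$, $m\geq1$, and $0<b\le c$. Assume that for every $r$ and every symmetry $x\in M_r(\FF^{k-1})$ there is a self-adjoint $y\in M_r(\FF^m)$ with $\|y\|\le c$ such that $\pm\langle y\xi,\xi\rangle\ge b$ for all unit vectors with $u_m^*xu_m\xi=\pm\xi$. Then $\delta_m(u)\le\sqrt{1-b^2/c^2}$.
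\end{lem}

\begin{proof}
Let $s=u_m^*xu_m$ and $p_\pm=(1\pm s)/2$. Then $sy+ys=2(p_+yp_+-p_-yp_-)\ge2b$. For $t=b/c^2$, this gives
\[
(s-ty)^2\le1-2tb+t^2c^2=1-b^2/c^2.
\]
This is the required bound on the distance when $x$ is a symmetry. It extends to self-adjoint contractions, which are convex combinations of symmetries. An arbitrary contraction $x$ is a corner of the self-adjoint contraction $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$.
\end{proof}

\begin{thm}\label{thm_arc}
If the spectrum of $u\in\UU^k$ lies in an arc of length $\omega<\pi/(2k-2)$, then $\delta_{k-1}(u)\le\sin((k-1)\omega)<1$. In particular, $\lambda_u$ is an automorphism.
\end{thm}

\begin{proof}
It may be assumed that the arc is centered at $1$. Each $\varphi^j(u)$ then has real part at least $\cos(\omega/2)$, so it moves every unit vector through an angle of at most $\omega/2$ in the underlying real Hilbert space. By the triangle inequality for angles,
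\[
\re\langle u_{k-1}\xi,\xi\rangle\ge\cos((k-1)\omega/2)
\]
for all unit vectors $\xi$. By Lemma \ref{lem_speed}, the hypothesis of Lemma \ref{lem_separate} holds with $m=k-1$, $y=x$, $c=1$, and $b=\cos((k-1)\omega)$.
\end{proof}

\subsection{The critical arc.}
At level 2, the first case not covered by Theorem \ref{thm_arc} is $\omega=\pi/2$. It will now be shown that invertibility can then encode an arbitrary system of linear constraints on neighboring tensor factors.

Let $X,Y,Z\in M_2$ be the Pauli matrices, and let $R_\theta=\exp(i\theta\,Z\otimes X)$. Since $X\otimes1$ anticommutes with $Z\otimes X$ and $iXZ=Y$,
\begin{equation}\label{eq_pauli}
R_\theta^*(X\otimes1)R_\theta=\cos(2\theta)\,X\otimes1+\sin(2\theta)\,Y\otimes X.
\end{equation}
Put $G=e^{i\pi/4}R_{\pi/4}=\frac{1+i}2(1+iZ\otimes X)$. This unitary has eigenvalues $1$ and $i$.

Let $\Pi$ be a projection on $\C^d\otimes\C^d$, and let $n=2d$. Identify $(\C^n)^{\otimes m}$ with $(\C^d)^{\otimes m}\otimes(\C^2)^{\otimes m}$, and define a unitary at level 2 of $\OO_n$ by
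\begin{equation}\label{eq_gate}
v_\Pi=\Pi\otimes G+\tfrac{3+4i}5\,(1-\Pi)\otimes1.
\end{equation}
Write $\Pi_j$ and $G_j$ for $\Pi$ and $G$ acting in positions $j$ and $j+1$. Every $\Pi_j$ commutes with every $G_{j'}$. Finally, let
\[
K_m(\Pi)=\{\psi\in(\C^d)^{\otimes(m+1)}\mid\Pi_j\psi=\psi\text{ for }1\le j\le m\}.
\]
This is the space of zero-energy states of the spin chain with Hamiltonian $\sum_j(1-\Pi_j)$.

\begin{prop}\label{prop_chain}
The endomorphism $\lambda_{v_\Pi}$ is an automorphism of $\OO_n$ if and only if $K_m(\Pi)=0$ for some $m$.
\end{prop}

\begin{proof}
Write $v=v_\Pi$ and $g_j=\varphi^{j-1}(v)$, so that $v_m=g_1\cdots g_m$. By Theorem \ref{thm_criterion}, it suffices to prove that $\delta_m(v)<1$ if and only if $K_m(\Pi)=0$.

Assume that $K_m(\Pi)\ne0$. Let $x$ be $X$ acting in position $1$, and let $z$ be $Z$ acting in position $m+1$. The subspace $K_m(\Pi)\otimes(\C^2)^{\otimes(m+1)}$ is invariant under $x$, $z$, and $g_1,\dots,g_m$, and each $g_j$ acts on it as $G_j$. By \eqref{eq_pauli}, $v_m^*xv_m$ acts on it as $1\otimes Y^{\otimes m}\otimes X$, which anticommutes with $z$. The commutator of $v_m^*xv_m$ and $z$ therefore has norm $2$. Since $z$ commutes with $\FF^m$, it follows that $\delta_m(v)=1$.

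Assume that $K_m(\Pi)=0$. For a vector $\xi$, put $\xi_j=g_{j+1}\cdots g_m\xi$, with $\xi_m=\xi$. Let $B$ be the positive operator on $(\C^n)^{\otimes(m+1)}$ given by
\[
\langle B\xi,\xi\rangle=\sum_{j=1}^m\|(1-\Pi_j)\xi_j\|^2.
\]
If $B\xi=0$, then $\Pi_j\xi_j=\xi_j$ and hence $\xi_{j-1}=G_j\xi_j$ for all $j$. Thus $\xi_j=G_{j+1}\cdots G_m\xi$. These unitaries commute with $\Pi_j$, so $\Pi_j\xi=\xi$ for all $j$, and $\xi=0$. Consequently, $B\ge b_0$ for some $b_0>0$.

Let $x\in M_r(\FF^1)$ be a symmetry. Put $x_0=x$ and $x_j=g_j^*x_{j-1}g_j\in M_r(\FF^{j+1})$, and let
\[
y=x_0+\dots+x_{m-1}\in M_r(\FF^m).
\]
Let $\xi\in\C^r\otimes(\C^n)^{\otimes(m+1)}$ be a unit vector with $x_m\xi=\pm\xi$. Then $x_j\xi_j=\pm\xi_j$ for all $j$. Since $x_{j-1}$ commutes with $g_{j+1},\dots,g_m$, Lemma \ref{lem_speed} gives
\[
\pm\langle x_{j-1}\xi,\xi\rangle=\pm\langle x_{j-1}\xi_j,\xi_j\rangle\ge2|\langle g_j\xi_j,\xi_j\rangle|^2-1.
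\]
By \eqref{eq_gate}, the real part of $(1-i)g_j$ is $1+\frac25(1-\Pi_j)$. Hence
\[
\sqrt2\,|\langle g_j\xi_j,\xi_j\rangle|\ge1+\tfrac25\|(1-\Pi_j)\xi_j\|^2.
\]
Squaring and summing over $j$ yields $\pm\langle y\xi,\xi\rangle\ge\frac45\langle(1_r\otimes B)\xi,\xi\rangle\ge\frac45b_0$. This bound is independent of $r$ and $x$, and $\|y\|\le m$. By Lemma \ref{lem_separate}, $\delta_m(v)<1$.
\end{proof}

\section{Rewriting rules that simulate each other}\label{sec_rules}

A \emph{rule} on a finite alphabet $\Sigma$ is a map $f\colon\Sigma^2\to\Sigma^2\cup\{\bot\}$. A pair $xy$ is \emph{forbidden} if $f(xy)=\bot$. A \emph{move} replaces a pair $xy$ of adjacent letters in a word by $f(xy)$, provided that $xy$ is not forbidden. Let $\sim$ be the equivalence relation generated by the moves, so that moves may be used in both directions. A word is \emph{dead} if it is equivalent to a word containing a forbidden pair, and \emph{live} otherwise. One-letter words are live, and factors of live words are live. The rule is \emph{nilpotent} if all words of some length are dead.

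The goal of this section is to reduce the halting problem to nilpotency. The difficulty is that \emph{every} long word has to die when the machine halts, including words that do not describe a computation. To overcome this, a sequence of rules is constructed in which every long live word for one rule encodes a live word for the next.

\subsection{Construction of the rules.}
A \emph{bounded machine} is a deterministic one-tape Turing machine, with tape alphabet $\Gamma\supseteq\{0,1\}$, that runs on a tape of even length $2N$. It can sense the two end cells, and it moves one cell in each step. It starts on cell $N$, and it \emph{finishes} if it stops on cell $N$ in its accepting state.

A \emph{program} is a binary string $p$ listing the transition tables of a bounded machine $A$ and of an ordinary two-symbol Turing machine $M$, in a fixed standard prefix-free format. The machine $M$ is always run on the blank tape. Let $\Sigma_{p,\ell}$ be the set of binary strings of length $\ell$ that begin with $p$.

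Given $p$ and $\ell$, put $N=\ell+1$ and $t_{\max}=2^{\lfloor\ell/2\rfloor}$. Define a graph $\Delta$ with vertices $-2N+1,\dots,2N-1$ and with the following edges, each of which carries a symbol $\gamma\in\Gamma$.
\begin{center}
\begin{tabular}{llll}
\hline
Type & Data & Source and range & Conditions\\
\hline
plain cell & $(i,\gamma)$ & $i-1\to i$ & $-2N+1<i<2N$\\
idle head & $(i,\gamma)$ & $i-1\to i-N$ & $1\le i\le N$\\
active head & $(i,\gamma,q,t)$ & $i-1\to i-2N$ & $1\le i\le2N$, $\;0\le t\le t_{\max}$\\
\hline
\end{tabular}
\end{center}
Here $q$ is a state of $A$, and $t$ is a clock. An edge is described by $\ell/2+O(|p|+\log\ell)$ bits. Hence there is an absolute constant $c$ such that, for $\ell\ge c|p|$, the edges can be identified with distinct letters of $\Sigma_{p,\ell}$: write $p$, then the type and data, and pad with zeros. Only such $\ell$ are considered below.

A path from $0$ to $0$ that does not visit $0$ in between is called a \emph{segment}. A segment contains exactly one head, and the number $i$ of the head is its position in the segment. The length of the segment is $N$ if the head is idle and $2N$ if it is active. The symbols along a segment form its \emph{tape}. Every path of length $2N$ in $\Delta$ visits $0$.

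Position $i$ of an idle segment is \emph{wrong} if its symbol is not in $\{0,1\}$, or if $i\le|p|$ and its symbol differs from the $i$th bit of $p$. Thus an idle segment has no wrong position precisely when its tape is a letter of $\Sigma_{p,\ell+1}$. An active head is \emph{final} if $i=N$ and $q$ is the accepting state. It is \emph{stuck} if it is not final and either $t=t_{\max}$ or $A$ has no next step within the tape.

\begin{definition}
The rule $f_{p,\ell}$ on $\Sigma_{p,\ell}$ is defined as follows. If $M$ halts within $\ell$ steps, then every pair is forbidden. Otherwise, $xy$ is forbidden if
\begin{itemize}
\item[(F1)] it is not a path in $\Delta$, or
\item[(F2)] it contains a stuck head, or
\item[(F3)] it consists of an idle head and a neighbor in the same segment, and at least one of the two positions is wrong.
\end{itemize}
The remaining pairs are left unchanged, except in four mutually exclusive cases.
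\begin{itemize}
\item[(R1)] If $x$ is an idle head at a position $i<N$, then the head moves to position $i+1$.
\item[(R2)] If $x$ and $y$ are idle heads, necessarily at positions $N$ and $1$, then they become an active head at position $N$, in the initial state and with clock $0$, followed by a plain cell.
\item[(R3)] If the pair consists of an active head that is not final and the cell to which $A$ moves next, then this step of $A$ is carried out, and the clock is increased by $1$.
\item[(R4)] If $x$ is a final head, then the pair becomes two idle heads at positions $N$ and $1$.
\end{itemize}
In (R1), (R2), and (R4), the two symbols stay in place.
\end{definition}

Thus (R2) merges two idle segments into an active one, and (R4) splits an active segment in two. In all cases, a path of length two is replaced by a path with the same source and range. A word equivalent to a concatenation of segments is therefore again such a concatenation.

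\subsection{The simulation.}
Consider the following task: given a string of length $2\ell$, check that it has the form $xy$ with $x,y\in\Sigma_{p,\ell}$ for some program $p$ with $\ell\ge c|p|$, and compute $f_{p,\ell}(xy)$. This requires reading $p$ from the input, doing arithmetic with $O(\ell)$ bits, looking up instructions of $A$, and running $M$ for $\ell$ steps. A single algorithm does this for all $p$, in polynomial time and linear space.

By tape compression, there is consequently one bounded machine $U$, running in polynomial time, with the following behavior. On a tape $xy$ as above with $f_{p,\ell}(xy)\ne\bot$, it finishes with tape $f_{p,\ell}(xy)$. On every other tape, it stops without accepting. Tapes that are not binary are rejected in an initial read-only sweep. Fix $\ell_1$ such that, for $\ell\ge\ell_1$, the machine $U$ takes fewer than $2^{\lfloor\ell/2\rfloor}$ steps on tapes of length $2(\ell+1)$.

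Given $M$, let $p$ from now on be the program of the pair $(U,M)$. There is no circularity in this, since $U$ was chosen independently of $p$. Put $\ell_0=\max(\ell_1,c|p|)$, and write $\Sigma_\ell=\Sigma_{p,\ell}$ and $f_\ell=f_{p,\ell}$ for $\ell\ge\ell_0$.

\begin{lem}\label{lem_simulation}
Let $\ell\ge\ell_0$, and assume that $M$ does not halt within $\ell$ steps.
\begin{enumerate}
\item If $f_{\ell+1}$ has a live word of length $m$, then $f_\ell$ has one of length $(\ell+1)m$.
\item If $f_{\ell+1}$ is nilpotent, then so is $f_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in\Sigma_{\ell+1}$, let $\enc(a)$ be the idle segment with tape $a$ and head at position $1$, and extend $\enc$ to words. In the other direction, define a decoding $\dec$ as follows. An idle segment decodes to its tape if this lies in $\Sigma_{\ell+1}$, and to $\bot$ otherwise. To decode an active segment, apply (R3) until the head is final or stuck; the clock ensures that this happens. If the head is final and the tape is $ab$ with $a,b\in\Sigma_{\ell+1}$, then the result is $ab$. Otherwise, it is $\bot$. A concatenation of segments is decoded segment by segment, with result $\bot$ if some segment gives $\bot$. Count $\bot$ as dead. The claim is that, for every concatenation of segments $w$,
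\begin{equation}\label{eq_claim}
w\text{ is dead for }f_\ell\iff\dec(w)\text{ is dead for }f_{\ell+1}.
\end{equation}

The moves (R1), (R3), and (R4) do not change $\dec(w)$. Consider a move (R2) merging segments with tapes $a$ and $b$. If $a,b\in\Sigma_{\ell+1}$, then the new segment decodes to $f_{\ell+1}(ab)$, by the choice of $U$ and $\ell_1$. If not, then the decoding is $\bot$ before the move. It is also $\bot$ afterwards, since $U$ either rejects $ab$ or produces two strings beginning with a program different from $p$. Hence, for each move, the decodings before and after are either both dead or both live. A concatenation of segments containing a forbidden pair decodes to $\bot$. This proves the forward implication in \eqref{eq_claim}.

Conversely, assume that $\dec(w)$ is dead. Applying (R3) and (R4) either produces a stuck head, in which case $w$ is dead, or makes all segments idle without changing the decoding. It may therefore be assumed that all segments are idle. By (R1) and its inverse, an idle head moves freely between adjacent positions that are not wrong. If some segment has a wrong position, then moving its head towards the nearest one produces a pair forbidden by (F3). If there is no wrong position, then $w\sim\enc(\dec(w))$. Now let $a,b\in\Sigma_{\ell+1}$. Bringing the two heads of $\enc(ab)$ together, merging them, and running $U$ shows that $\enc(ab)$ is dead if $ab$ is forbidden, and that $\enc(ab)\sim\enc(f_{\ell+1}(ab))$ otherwise. Thus $\enc$ maps dead words to dead words, and \eqref{eq_claim} follows.

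Statement (1) follows from \eqref{eq_claim} because $\dec\circ\enc$ is the identity. For (2), assume that all words of length $m$ are dead for $f_{\ell+1}$. By (F1), a live word of length $2N(m+1)$ for $f_\ell$ would be a path in $\Delta$, so it would contain $m$ consecutive segments. These decode to $\bot$ or to a word of length at least $m$, contradicting \eqref{eq_claim}.
\end{proof}

\begin{thm}\label{thm_rules}
From a Turing machine $M$, one can compute a rule that is nilpotent if and only if $M$ halts.
\end{thm}

\begin{proof}
Take the rule $f_{\ell_0}$. If $M$ halts, let $\ell\ge\ell_0$ be minimal such that it halts within $\ell$ steps. Then $f_\ell$ forbids all pairs, and Lemma \ref{lem_simulation}(2) shows successively that $f_{\ell-1},\dots,f_{\ell_0}$ are nilpotent. If $M$ does not halt, start from a one-letter word over $\Sigma_\ell$ and apply Lemma \ref{lem_simulation}(1) repeatedly. This gives a live word for $f_{\ell_0}$ of length $(\ell_0+1)(\ell_0+2)\cdots\ell$, for every $\ell>\ell_0$.
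\end{proof}

\section{Undecidability of invertibility}\label{sec_undecidable}

\subsection{From Cuntz algebras to an arbitrary graph.}
The unitaries $v_\Pi$ belong to Cuntz algebras $\OO_n$ with varying $n$. The following construction moves all of them into the single algebra $C^*(E)$.

Choose a strongly connected component of $E$ that no edge leaves. It contains a cycle, and this cycle has an exit. Hence some vertex $o$ has two distinct first-return paths $a$ and $b$. Every path from $o$ to $o$ factors uniquely into first-return paths. Given $n\geq2$, define
\[
c_i=a\,a\,b^i\,a\,b^{n+1-i},\qquad1\le i\le n.
\]
These are distinct paths of a common length $L$. No non-empty proper suffix of any $c_i$ is a prefix of any $c_j$. Indeed, such a suffix would be a word in $a$ and $b$ that begins with $a$ and ends with $b$. As a prefix of $c_j$, it would begin with $aa$, but $aa$ occurs only at the start of $c_i$.

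Put $T_i=S_{c_i}$, so that $T_i^*T_i=P_o$ and $T_i^*T_j=0$ for $i\ne j$. For a multi-index $I$, let $T_I$ be the corresponding product. Given a unitary $v\in M_n\otimes M_n$, define
\[
\hat v=1+\sum_{|I|=|J|=2}(v-1)_{IJ}\,T_IT_J^*\in\UU^{2L}.
\]

\begin{prop}\label{prop_transfer}
The endomorphism $\lambda_{\hat v}$ is an automorphism of $C^*(E)$ if and only if $\lambda_v$ is an automorphism of $\OO_n$. If $\lambda_{\hat v}$ has a localized inverse, then so does $\lambda_v$.
\end{prop}

\begin{proof}
Write $u=\hat v$. Let $0<j<L$, and write $c_i=\alpha\beta$ with $|\alpha|=j$. Since $\beta$ is not a prefix of any $c_{i'}$, one has $uS_\beta=S_\beta$. By \eqref{eq_action},
\begin{equation}\label{eq_aligned}
\varphi^j(u)T_i=T_i\quad(0<j<L),\qquad\text{and hence}\qquad\lambda_u(T_i)=uT_i.
\end{equation}

Assume that $\lambda_v$ is an automorphism. Let $\TT=C^*(T_1,\dots,T_n)$ and $q=P_o-\sum_iT_iT_i^*$. The elements $T_IqT_J^*$ span a dense subspace of an ideal $\JJ$ of $\TT$, and sending the generators of $\OO_n$ to the classes of the $T_i$ defines a surjection $\pi\colon\OO_n\to\TT/\JJ$. By \eqref{eq_aligned}, $\lambda_u$ maps $\TT$ into itself. It fixes $q$, since $u$ commutes with $\sum_iT_iT_i^*$. For each $r\ge0$, the finite-dimensional space $W_r=\operatorname{span}\{T_Iq\mid|I|=r\}$ satisfies $uW_r\subseteq W_r$. Induction on $r$ gives $\lambda_u(W_r)\subseteq W_r$, and equality holds by injectivity. Thus $\lambda_u(\JJ)=\JJ$. The map $\pi$ intertwines $\lambda_v$ with the endomorphism induced on $\TT/\JJ$, so the latter is surjective. Hence $\lambda_u(\TT)=\TT$. Since $u-1\in\TT$, Lemma \ref{lem_onto} shows that $\lambda_u$ is an automorphism.

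For the converse, let $x\in\FF^{rL}$. When $|I|=|J|=r$, the element $T_I^*xT_J$ is a scalar multiple of $P_o$. Let $\Phi(x)\in M_n^{\otimes r}$ be the matrix of these scalars. These maps are contractive, surjective, and compatible as $r$ increases. They define a contraction $\Phi$ from $\FF$ onto a dense subspace of the core of $\OO_n$.

Consider left multiplication on the span of the $T_J$ with $|J|=r+2$, and let $0\le j<rL$. If $L$ does not divide $j$, then $\varphi^j(u)$ acts trivially by \eqref{eq_aligned}. If $j=sL$, then it acts by the matrix $\varphi^s(v)$. Hence $u_{rL}$ acts by the matrix $v_r$, and
\[
\Phi(\lambda_u(x))=\Phi(u_{rL}xu_{rL}^*)=v_r\Phi(x)v_r^*=\lambda_v(\Phi(x)).
\]
If $\lambda_u$ is an automorphism, then $\lambda_u(\FF)=\FF$, so the closed range of $\lambda_v$ contains $\Phi(\FF)$. By Lemma \ref{lem_onto}, $\lambda_v$ is an automorphism. If $\lambda_u^{-1}$ is localized, then $\FF^L\subseteq\lambda_u(\FF^{rL})$ for some $r$. Applying $\Phi$ gives $M_n\subseteq\lambda_v(M_n^{\otimes r})$, that is, $\delta_r(v)=0$. By Theorem \ref{thm_criterion}, $\lambda_v^{-1}$ is localized.
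\end{proof}

\subsection{The decision problem.}
Call a localized unitary \emph{rational} if its matrix entries lie in $\Q(i)$. Such a unitary is specified exactly by a finite amount of data.

\begin{thm}\label{thm_undecidable}
Each of the following sets is recursively enumerable, and the halting problem is many-one reducible to it. In particular, neither is decidable.
\begin{enumerate}
\item For any fixed graph $E$ as in Section \ref{sec_background}, the set of rational $u\in\bigcup_k\UU^k$ such that $\lambda_u$ is an automorphism of $C^*(E)$.
\item The set of pairs $(n,v)$, where $v\in M_n\otimes M_n$ is a rational unitary with spectrum in $\{1,\frac{3+4i}5,i\}$, such that $\lambda_v$ is an automorphism of $\OO_n$.
\end{enumerate}
\end{thm}

\begin{proof}
The numbers $\epsilon_m(u)$ are sums of distances from given matrices to given subspaces, so they can be computed to any precision. By Theorem \ref{thm_criterion}(4), both sets are recursively enumerable.

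Given a Turing machine $M$, let $f$ be the rule provided by Theorem \ref{thm_rules}, let $\Sigma$ be its alphabet, and put $d=|\Sigma|$. Regard vectors in $(\C^d)^{\otimes m}$ as functions on $\Sigma^m$. Let $\Pi$ be the orthogonal projection onto
\[
\{\psi\colon\Sigma^2\to\C\mid\psi(xy)=\psi(f(xy))\text{ for all }x,y\in\Sigma\},
\]
where $\psi(\bot)$ means $0$. This subspace is defined over $\Q$, so $\Pi$ has rational entries, and these can be computed from $f$. A function on $\Sigma^{m+1}$ is fixed by $\Pi_j$ precisely when it is invariant under moves in positions $j,j+1$ and vanishes on the words with a forbidden pair there. Hence $K_m(\Pi)$ consists of the functions that are constant on equivalence classes and vanish on dead words. It is zero if and only if all words of length $m+1$ are dead.

By Theorem \ref{thm_rules} and Proposition \ref{prop_chain}, $M$ halts if and only if $v_\Pi$ induces an automorphism of $\OO_{2d}$. By Proposition \ref{prop_transfer}, this happens if and only if $\hat v_\Pi$ induces an automorphism of $C^*(E)$. Both unitaries are rational and computable from $M$.
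\end{proof}

A permutation graph that synchronizes does so within a number of steps bounded in terms of its size. Nothing of this kind holds in general.

\begin{cor}
For no graph $E$ as above is there a computable function $u\mapsto m(u)$ on the rational localized unitaries such that $\delta_{m(u)}(u)\le\frac12$ whenever $\lambda_u$ is an automorphism.
\end{cor}

\begin{proof}
Given $u$, choose $j$ with $2^j\ge2D$. By \eqref{eq_epsilon} and Lemma \ref{lem_submult}, $\epsilon_{jm(u)}(u)\le\frac12$ if $\lambda_u$ is an automorphism. Otherwise, $\epsilon_{jm(u)}(u)\ge1$. Computing this number approximately would decide invertibility.
\end{proof}

\begin{remark}\label{rem_fixed}
The level is unbounded in Theorem \ref{thm_undecidable}(1), and $n$ is unbounded in (2). The unitaries $v_\Pi$ cannot give undecidability with both fixed. Indeed, for fixed $d$, the conditions $K_m(\Pi)\ne0$ define a decreasing sequence of Zariski closed sets, and such a sequence stabilizes, as observed in \cite{shiraishi}. The case of a general unitary of fixed size is left open.
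\end{remark}

\section{Example: Automorphisms of $\OO_2$}\label{sec_example}
Consider $u=R_\theta=\exp(i\theta\,Z\otimes X)$ for $0\le\theta\le\pi/4$, regarded as a unitary at level 2 of $\OO_2$. Its spectrum lies in an arc of length $2\theta$. Repeated use of \eqref{eq_pauli} gives
\[
u_m^*Xu_m\in\sin^m(2\theta)\,Y^{\otimes m}\otimes X+\FF^m.
\]
Conjugation by $Z$ in position $m+1$ fixes $\FF^m$ and changes the sign of the first term, so $\delta_m(u)\ge\sin^m(2\theta)$. The opposite inequality is trivial for $\theta=\pi/4$, and otherwise it follows from Theorem \ref{thm_arc} and Lemma \ref{lem_submult}. Hence
\[
\delta_m(R_\theta)=\sin^m(2\theta).
\]

For $\theta=\pi/4$, all defects equal $1$, and the endomorphism is proper. The bound $\pi/2$ in Theorem \ref{thm_arc} is therefore optimal at level 2. No optimality is claimed at higher levels.

For $0<\theta<\pi/4$, the defects tend to $0$ without reaching it. By Theorem \ref{thm_criterion}, $\lambda_{R_\theta}$ is a localized automorphism whose inverse is not localized, so it is not detected by the tests of \cite{cs,chs}. Every exponential rate of decay occurs in this family, so Theorem \ref{thm_criterion}(3) cannot be strengthened to faster decay. By Proposition \ref{prop_transfer}, localized automorphisms without localized inverses exist on $C^*(E)$ for every graph $E$ considered in this paper.

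\end{document}
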